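\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{unremark}{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}

\begin{document}

\title{Chordless cycles and the sample complexity of determinantal kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Urschel, Brunel, Moitra and Rigollet showed that the signs of a symmetric
determinantal kernel, whose nonzero off-diagonal entries have size at least
$\alpha$, can be learned from roughly $\alpha^{-2\ell}$ samples, where
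$\ell$ is the cycle sparsity of the graph of the kernel. They asked
whether $\ell$ determines the optimal number of samples graph by graph.
We show that it does not. Of two graphs on $N$ vertices with the same
cycle sparsity, differing in one edge, one may need $N^{O(1)}$ samples
and the other $N^{(1-o(1))\log N}$.

We also identify the quantity that governs the problem: one sample is
worth as much as being told the sign of each chordless cycle $C$ with
probability $\alpha^{2|C|}$. This gives upper and lower bounds for every
graph, which agree up to absolute constants, a constant rescaling of
$\alpha$, and an additive term linear in the number of edges.
\end{abstract}

\section{Introduction}

Determinantal point processes describe the positions of free fermions and
the edges of a uniform spanning tree~\cite{Lyons}, and in machine learning
they are a standard model for diverse subsets~\cite{KT}. Their correlation
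functions are the principal minors of a matrix, so learning such a process
means recovering a matrix from noisy information about its principal
minors. The absolute values of the entries are visible in the minors of
order two. The signs are harder to see, since they enter only through
products around cycles, and these products are exponentially small in the
length of the cycle. Our subject is the number of samples that the signs
require.

A \emph{kernel} on a set $V$ of $N$ points is a real symmetric matrix $K$
with spectrum in $[0,1]$. A \emph{sample} is a random set $X\subseteq V$
with $\Pr(S\subseteq X)=\det K_S$ for all $S$, where $K_S$ is the
principal submatrix on $S$. Two kernels give the same law exactly when
they are conjugate by a diagonal matrix of signs~\cite{ES}. Fix a graph
$G$ on $V$ and a number $\alpha>0$. Let $\KK(G,\alpha)$ be the set of
kernels whose off-diagonal entries have absolute value at least $\alpha$
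on the edges of $G$ and vanish elsewhere. We wish to recover the signs of
an unknown $K\in\KK(G,\alpha)$, up to conjugation, from independent samples.

When the minors are known exactly the problem is well understood;
see~\cite{RKT} for symmetric matrices and~\cite{BU,ACGGRS} for more general
ones. The statistical problem was treated by Urschel, Brunel, Moitra and
Rigollet~\cite{UBMR}. They defined the \emph{cycle sparsity} of $G$ to be
the least $\ell$ for which the chordless cycles of length at most $\ell$
span the cycle space. By estimating one minor for each cycle of a basis,
they recovered the signs from $O((c\alpha)^{-2\ell}\log N)$ samples, with
$c$ an absolute constant. They proved a lower bound of the same exponential
order for a single cycle of length $\ell$. In~\cite[Section~6]{UBMR} they
asked whether $\ell$ determines the optimal sample complexity for each
individual graph, and which individual signs can be trusted. Other
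statistical results concern the asymptotics of maximum likelihood for a
fixed kernel~\cite{BMRU}, or rates that hold uniformly over all
kernels~\cite{Baraud}, and do not address the dependence on the graph.

Our main result describes this dependence. For a signing $h$ of the edges,
taken up to conjugation, put
$$W_h(s)=\sum_C s^{2|C|},$$
where the sum is over the chordless cycles on which the product of $h$ is
$-1$. Let $T_\delta(s)$ be the value of $t$ at which
$\sum_{h\ne1}e^{-tW_h(s)}=\delta$. We show that the least number
$n_\delta$ of samples that achieves error probability $\delta$ satisfies
\begin{equation}\label{eq:main}
\tfrac1{34}\,T_\delta(12\alpha)\;\le\; n_\delta\;\le\;
20\,T_\delta(\alpha/13)+5\beta ,
\end{equation}
where $\beta$ is the dimension of the cycle space. This is
Theorem~\ref{th:main} below. Bounds for the sign of one prescribed cycle
are in Theorem~\ref{th:one}.

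It follows that the answer to the first question of~\cite{UBMR} is
negative. What matters is the total weight of the cycles that detect a
change of signs, and a graph may have very many such cycles of each length.
Among graphs of a fixed cycle sparsity $\ell\ge6$, the sample complexity
can grow as any power of $1/\alpha$ with exponent between $12$ and $2\ell$.
With $\ell$ of order $\log N$ it can be either polynomial or
superpolynomial in $N$ (Theorem~\ref{th:no}). The exponent $2\ell$ is
correct when the graph is held fixed and $\alpha\to0$
(Proposition~\ref{prop:yes}).

Although only principal minors are observed, both proofs pass through
non-principal ones. For the upper bound we combine five samples so that
everything in the minor of a chordless cycle cancels except the cycle
itself, a device taken from Good's formula for cumulants~\cite{Good}.
Thouless's formula~\cite{Thouless} then shows that the resulting statistics
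satisfy a Bessel inequality, so all the cycles can be used at once.
For the lower bound we expand the almost-principal minors of a randomly
signed kernel along self-avoiding paths, as is done in the theory of
localization~\cite{Feenberg,AM}. The remaining steps are standard: a
tournament of median-of-means tests~\cite{Birge,LM} and an argument of Fano
type. A similar comparison, with cuts in place of cycles, appears in the
recovery of vertex labels from pairwise measurements~\cite{CSG}.

Three limitations should be stated. First, the estimator searches over
signings, and we make no claim about its running time. Second, the lower
bound needs $\alpha$ to be small enough that most signings give kernels.
If $\Delta$ is the maximum degree, it suffices that
$\alpha\le c/\min(\Delta,\sqrt{\Delta+\log N})$, whereas $\KK(G,\alpha)$ is
empty for $\alpha>1/(2\sqrt\Delta)$. Third, we can dispense with the term
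$5\beta$ for graphs of bounded degree, for dense graphs and when
$\ell\ge\log N$, but we do not know whether it can always be removed.

\section{Sign classes and chordless cycles}

Throughout, $G=(V,E)$ is a simple graph with at least one cycle, and
$0<\delta\le1/10$. Logarithms are natural. Paths and cycles have no
repeated vertices, and $|\cdot|$ counts their edges. Since $K-K^2$ is
positive semidefinite, every kernel satisfies
\begin{equation}\label{eq:row}
\sum_{j\ne i}K_{ij}^2\le K_{ii}-K_{ii}^2\le\tfrac14 .
\end{equation}
We may therefore assume that $\Delta\alpha^2\le1/4$.

A \emph{signing} is an element of $\{\pm1\}^E$. Conjugating a kernel by
a diagonal matrix of signs reverses the signs on the edges of a cut.
Signings modulo cuts form a group $H$ of order $2^\beta$, whose elements
we call \emph{classes}. We write $[K]$ for the class of the signs of $K$.
For a path or cycle $\pi$, let $h(\pi)$ and $K(\pi)$ be the products of
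the signing $h$ and of the entries of $K$ along $\pi$. On cycles, $h(C)$
depends only on the class of $h$, and this identifies $H$ with the dual of
the binary cycle space. Call $C$ \emph{odd} for $h$ if $h(C)=-1$.

A chord divides an odd cycle into two shorter cycles, one of which is odd.
Hence every class $h\ne1$ has an odd chordless cycle, and $W_h(s)>0$ for
$s>0$. By duality, the cycle sparsity is
\begin{equation}\label{eq:ell}
\ell=\max_{h\ne1}\;\min\{|C| : C\mbox{ is chordless and odd for }h\}.
\end{equation}

It costs nothing to treat partial recovery along with full recovery.

\begin{definition}
Let $H_0$ be a proper subgroup of $H$.
\begin{enumerate}[(i)]
\item $n_\delta(G,\alpha;H_0)$ is the least $n$ for which some estimator,
given $G$, $\alpha$ and $n$ independent samples, returns the coset $[K]H_0$
with probability at least $1-\delta$ for every $K\in\KK(G,\alpha)$.
\item $T_\delta(s;H_0)$ is the unique $t>0$ such that
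$\sum_{h\notin H_0}e^{-tW_h(s)}=\delta$.
\end{enumerate}
We omit $H_0$ when it is trivial.
\end{definition}

The function $T_\delta$ is decreasing in $s$, and it has a simple meaning.
Reveal the sign of each chordless cycle $C$ at an independent exponential
time of rate $s^{2|C|}$. Then $T_\delta(s)$ is the time at which the
expected number of wrong classes consistent with the revealed signs falls
to $\delta$.

\begin{lemma}\label{lem:chords}
Suppose that $\Delta s^2\le1/2$.
\begin{enumerate}[(i)]
\item The sum of $s^{2|C|}$ over all cycles that are odd for $h$, chordless
or not, is at most $W_h(\sqrt2\,s)$.
\item For every proper subgroup $H_0$ there is a class $h\notin H_0$ with
$W_h(s)\le2s^4\le1$. Consequently
$T_\delta(s;H_0)\ge\log(1/\delta)/(2s^4)\ge\log(1/\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two distinct vertices are joined by at most $\Delta^{m-1}$ paths of length
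$m$, so the sum of $s^{2|\pi|}$ over all paths joining them is at most
$2s^2$. Cutting an odd cycle $C$ repeatedly along chords produces an odd
chordless cycle $C_0$ whose vertices occur on $C$ in the same cyclic order.
Thus $C$ is obtained by replacing each edge of $C_0$ by a path with the
same ends. The cycles obtained from a given $C_0$ contribute at most
$(2s^2)^{|C_0|}$, which proves~(i).

The signings with one negative edge generate $H$, so one of them lies
outside $H_0$. Its odd cycles are the cycles through that edge, and their
total weight is at most $s^2\cdot2s^2$. This proves~(ii).
\end{proof}

\section{Samples to signs}

\subsection{A statistic for chordless cycles}

Put
$$(\omega_1,\dots,\omega_5)=(2,\,-1,\,-1,\,\sqrt{-3},\,-\sqrt{-3}),
\qquad p_k=\sum_{r=1}^5\omega_r^k .$$
Then $p_1=p_2=0$, while $p_k\ge2$ for all $k\ge3$. Indeed, $p_k=2^k-2$
for odd $k$ and $p_k=2^k+2+2(-3)^{k/2}$ for even $k$, and
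$2^k\ge2\cdot3^{k/2}$ when $k\ge6$. Let $x^1,\dots,x^5\in\{0,1\}^V$ be
the indicator vectors of five independent samples. For a chordless cycle
$C$ define
$$Y_C=\prod_{i\in C}z_i,\qquad\mbox{where }z_i=\sum_{r=1}^5\omega_rx_i^r .$$

The triangle shows what the coefficients are for. If $C$ has vertices
$1,2,3$, then expanding the product gives
\begin{align*}
\E Y_C={}&p_1^3K_{11}K_{22}K_{33}
-p_1p_2\bigl(K_{11}K_{23}^2+K_{22}K_{13}^2+K_{33}K_{12}^2\bigr)\\
&+2p_3K_{12}K_{23}K_{31},
\end{align*}
and only the last term survives. The same cancellation controls the
covariances.

\begin{lemma}\label{lem:bessel}
Let $K$ be a kernel whose off-diagonal entries vanish outside $E$. If $C$
is a chordless cycle of length $k$, then
\begin{equation}\label{eq:mean}
\E Y_C=(-1)^{k-1}\,2p_kK(C).
\end{equation}
For any real numbers $u_C$ indexed by the chordless cycles of length $k$,
\begin{equation}\label{eq:bessel}
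\E\Bigl|\sum_Cu_C(Y_C-\E Y_C)\Bigr|^2\le80^k\sum_Cu_C^2 .
\end{equation}
\end{lemma}

\begin{proof}
The five samples together form one sample on
$\widetilde V=V\times\{1,\dots,5\}$ with kernel $\widetilde K=K\otimes I_5$.
The matrix
$$P=\begin{pmatrix}\widetilde K&(\widetilde K-\widetilde K^2)^{1/2}\\
(\widetilde K-\widetilde K^2)^{1/2}&I-\widetilde K\end{pmatrix}$$
is an orthogonal projection on $\C^{\widetilde V}\oplus\C^{\widetilde V}$.
Let $\psi$ be the wedge product of an orthonormal basis of its range.
The squared moduli of the coordinates of $\psi$ are the probabilities of
the determinantal process with kernel $P$ (see~\cite{Lyons}), and the
restriction of that process to the first copy of $\widetilde V$ has kernel
$\widetilde K$. Let a function $f$ of the five samples act diagonally in
the standard basis of the exterior algebra. Then
$\E f=\langle\psi,f\psi\rangle$ and $\E|f|^2=\|f\psi\|^2$.

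For $u\in\widetilde V$ let $e_u$ be the basis vector in the first summand.
Let $a_u$ be exterior multiplication by $(I-P)e_u$, and let $b_u$ be
contraction with $Pe_u$. All these operators anticommute. For
$A,B\subseteq\widetilde V$ let $a_A$ and $b_B$ be the corresponding
products, taken in a fixed order. The vector $a_Ab_B\psi$ is the wedge
product of an element of the exterior algebra of $\ker P$ with the Hodge
dual, in the range of $P$, of $\pm\bigwedge_{u\in B}Pe_u$. Hence
$$\langle a_Ab_B\psi,\,a_{A'}b_{B'}\psi\rangle
=\det(I-\widetilde K)_{A,A'}\,\det\widetilde K_{B,B'},$$
where the right side is read as zero if the sizes differ. This Gram matrix
is a tensor product of exterior powers of contractions, so
\begin{equation}\label{eq:gram}
\Bigl\|\sum_{A,B}c_{A,B}\,a_Ab_B\psi\Bigr\|^2\le\sum_{A,B}|c_{A,B}|^2 .
\end{equation}

Next let $S$ be a diagonal matrix of indeterminates supported on the first
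summand, and put
$$Q=\sum_{m\ge1}(-1)^{m-1}S(\widetilde KS)^{m-1},\qquad M=(I-P)QP .$$
Since $SPS=S\widetilde KS$, we have $M=(I-P)SP(I+PSP)^{-1}$. Thus
$I+S=(I+M)(I+PSP)$ on the range of $P$. The factor $I+PSP$ multiplies
$\psi$ by $\det(I+\widetilde KS)$. Since $M^2=0$ we have $I+M=e^M$, and
the derivation of the exterior algebra induced by $M$ is
$\sum Q_{uv}a_ub_v$. We obtain Thouless's formula
\begin{equation}\label{eq:thouless}
\prod_{u\in\widetilde V}(1+S_{uu}x_u)\,\psi
=\det(I+\widetilde KS)\,\exp\Bigl(\sum_{u,v}Q_{uv}a_ub_v\Bigr)\psi .
\end{equation}

Fix $C$. Let the entry of $S$ at $(i,r)$ be $\omega_rt_i$, where $t_i=0$
for $i\notin C$, and work modulo the squares $t_i^2$. Write
$t_C=\prod_{i\in C}t_i$. The left side of~\eqref{eq:thouless} becomes
$\prod_i(1+t_iz_i)\psi$, in which the coefficient of $t_C$ is $Y_C\psi$.
With $D=\operatorname{diag}(t_i)$, the determinant on the right is
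$$\exp\Bigl(\sum_{m\ge1}\frac{(-1)^{m-1}}m\,p_m\tr(KD)^m\Bigr)
=1+(-1)^{k-1}2p_kK(C)\,t_C ,$$
because $p_1=p_2=0$ and the vertices of $C$ span no cycle other than $C$.

In $Q$ only self-avoiding walks survive. The coefficient of $t_C$ in the
exponential is therefore a sum over \emph{covers} $\Pi$ of $C$. A cover
is a partition of the vertices of $C$ into directed paths of $G$, single
vertices allowed, each with a color in $\{1,\dots,5\}$. A path $\pi$ of
color $r$ from $i$ to $j$ contributes the factor
$\pm\omega_r^{|\pi|+1}K(\pi)\,a_{(i,r)}b_{(j,r)}$. Thus
$$Y_C\psi=(-1)^{k-1}2p_kK(C)\,\psi
+\sum_\Pi\rho(\Pi)\,a_{A(\Pi)}b_{B(\Pi)}\psi,
\qquad|\rho(\Pi)|\le2^k\prod_{\pi\in\Pi}|K(\pi)|,$$
where $A(\Pi)$ and $B(\Pi)$ are the sets of colored initial and final
vertices. Every term of the sum is orthogonal to $\psi$, which
proves~\eqref{eq:mean}.

Now let $C$ vary. A cover determines its cycle, since a chordless cycle is
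determined by its vertex set. A cover with $A(\Pi)=A$ consists of one path
starting from each of the at most $k$ elements of $A$. By~\eqref{eq:row},
the sum of $K(\pi)^2$ over all paths from a given vertex is at most $4/3$.
So for fixed $A$ and $B$ the sum of $|\rho(\Pi)|^2$ over all covers of all
chordless $k$-cycles with these end sets is at most $(16/3)^k$.
Apply~\eqref{eq:gram}, and then the Cauchy--Schwarz inequality to each
coefficient $c_{A,B}$. The left side of~\eqref{eq:bessel} is at most
$$(16/3)^k\sum_Cu_C^2\cdot\#\{\mbox{covers of }C\}.$$
A cover of $C$ is specified by a color for each vertex and one of three
states for each edge. There are at most $15^k$ covers,
and~\eqref{eq:bessel} follows.
\end{proof}

\subsection{Decoding}

For distinct classes $\sigma,\tau$ and a parameter $L>0$, define
$$\Theta_{\sigma,\tau}=\sum_C(-1)^{|C|-1}\sigma(C)\,(\alpha/L)^{|C|}\,
\operatorname{Re}Y_C ,$$
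the sum being over the chordless cycles that are odd for $h=\sigma\tau$.
Note that $\Theta_{\tau,\sigma}=-\Theta_{\sigma,\tau}$. If
$K\in\KK(G,\alpha)$ and $[K]=\sigma$, then
$\sigma(C)K(C)\ge\alpha^{|C|}$, and~\eqref{eq:mean} gives
\begin{equation}\label{eq:signal}
\E\,\Theta_{\sigma,\tau}\ge4W_h(\alpha/\sqrt L).
\end{equation}

Both estimators below use independent copies of $\Theta_{\sigma,\tau}$ to
decide whether $\sigma$ \emph{beats} $\tau$, in such a way that two classes
never beat each other. They return the coset of any class that beats all
the classes outside its own coset. Such a coset is unique if it exists.
The answer is therefore correct whenever $[K]$ beats $[K]h$ for every
$h\notin H_0$.

\begin{proposition}\label{prop:upper}
$n_\delta(G,\alpha;H_0)\le20\,T_\delta(\alpha/13;H_0)+5\beta$.
\end{proposition}

\begin{proof}
Take $L=160$ and write $W=W_h(\alpha/\sqrt{160})$. Split
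$\Theta_{\sigma,\tau}$ according to the length of the cycles, and let $N_k$
count the odd chordless cycles of length $k$. By the Cauchy--Schwarz
inequality and~\eqref{eq:bessel},
$$\operatorname{Var}\Theta_{\sigma,\tau}
\le\Bigl(\sum_{k\ge3}2^{-k}\Bigr)
\sum_{k\ge3}2^k\,80^k\,(\alpha/160)^{2k}N_k=W/4 .$$

From $5m$ samples form $m$ independent copies of $\Theta_{\sigma,\tau}$.
Divide them into $J=\lfloor m/b\rfloor$ blocks of size $b=\lceil1/W\rceil$,
discarding the rest. Say that $\sigma$ beats $\tau$ if more than half of
the blocks have positive sum. Suppose $[K]=\sigma$. By~\eqref{eq:signal}
and Chebyshev's inequality, a block has nonpositive sum with probability at
most $1/(64bW)\le1/64$. Since $b\le2/\min(W,1)$, the probability that
$\sigma$ fails to beat $\tau$ is at most
$$2^J\,64^{-J/2}=4^{-J}\le4\cdot2^{-m\min(W,1)} .$$
As $\sqrt{160}<13$, the total probability of error is at most
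$$4\sum_{h\notin H_0}2^{-mW_h(\alpha/13)}+4\cdot2^{\beta-m}.$$

Put $t=T_\delta(\alpha/13;H_0)$ and $m=\lfloor4t\rfloor+\beta$.
Lemma~\ref{lem:chords} gives $t\ge\log(1/\delta)\ge\log10$, so $m\ge3t$ and
$m-\beta\ge3+\log_2(1/\delta)$. The first term is at most
$4\sum e^{-2tW_h(\alpha/13)}\le4\delta^2$, and the second is at most
$\delta/2$. Their sum is less than $\delta$.
\end{proof}

The additive term can be traded for a dependence on the degree.

\begin{proposition}\label{prop:sparse}
$n_\delta(G,\alpha;H_0)\le5\,T_\delta\bigl(\alpha/(16\sqrt\Delta);H_0\bigr)$.
\end{proposition}

\begin{proof}
Take $L=256\Delta$ and write $W=W_h(\alpha/\sqrt L)$. Say that two cycles
touch if they share a vertex or are joined by an edge. A $k$-cycle touches
at most $k\Delta^k$ cycles of length $k$, itself included. So the odd
chordless $k$-cycles can be divided into at most $(2\Delta)^k$ families of
mutually non-touching cycles. Within a family the variables $Y_C$ are
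independent, because $K$ is block diagonal on the union of the cycles.

Call a centered variable $\xi$ $v$-subgaussian if
$\E e^{\theta\xi}\le e^{v\theta^2/2}$ for all real $\theta$. Since
$|Y_C|\le8^k$, Hoeffding's lemma shows that the centered contribution to
$\Theta_{\sigma,\tau}$ of a family of $f$ cycles is
$f(8\alpha/L)^{2k}$-subgaussian. By H\"older's inequality, $\sqrt v$ is
subadditive under arbitrary sums. The Cauchy--Schwarz inequality now shows
that $\Theta_{\sigma,\tau}-\E\,\Theta_{\sigma,\tau}$ is $v$-subgaussian with
$$v=\Bigl(\sum_{k\ge3}2^{-k}\Bigr)
\sum_{k\ge3}2^k(2\Delta)^k(8\alpha/L)^{2k}N_k=W/4 .$$
Say that $\sigma$ beats $\tau$ if the sum of $m$ independent copies is
positive. By~\eqref{eq:signal}, the true class fails to beat $\tau$ with
probability at most $e^{-32mW}$. With $t=T_\delta(\alpha/\sqrt L;H_0)$,
which is at least $\log10$, it suffices to take $m=\lceil t/32\rceil\le t$.
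\end{proof}

\section{Signs to samples}

We now show that a sample carries no more information than the chordless
cycles account for. For a signing $\sigma$ let $A_\sigma$ be the signed
adjacency matrix, and put
$$\Gamma=2\alpha A_\sigma,\qquad K=\tfrac12(I+\Gamma).$$
Call $\sigma$ \emph{good} if $\|\Gamma\|\le1/2$. In that case
$K\in\KK(G,\alpha)$, and we write $P_\sigma$ for the law of a sample.
Let $\Lambda=\E\|A_\sigma\|$ for a uniformly random signing. Clearly
$\sqrt\Delta\le\Lambda\le\Delta$, and Bandeira and van Handel~\cite{BvH}
proved that
\begin{equation}\label{eq:bvh}
\Lambda=O\bigl(\sqrt{\Delta+\log N}\bigr),
\end{equation}
with an absolute implied constant.

\subsection{Relative entropy}

\begin{proposition}\label{prop:kl}
Suppose $\Delta\alpha^2\le1/128$. Fix a signing $h$, let $\sigma$ be
uniformly random, and let $\chi$ be the indicator that both $\sigma$ and
$\sigma h$ are good. Then
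$$\E\bigl[\chi\,\KL(P_\sigma\,\|\,P_{\sigma h})\bigr]\le W_h(12\alpha).$$
\end{proposition}

We will delete vertices one at a time and average over the signs at each
deleted vertex. The conditional probabilities, which are ratios of
principal minors, do not satisfy a closed recursion under deletion. They
do once the off-diagonal entries of the inverse matrix are carried along.

\begin{proof}
Primes denote the objects defined with $\sigma h$ in place of $\sigma$.
Encode a sample by $y=2x-1\in\{\pm1\}^V$. The law of its restriction to
$U\subseteq V$ is
$$P_{\sigma,U}(y_U)=2^{-|U|}\det\bigl(I+\operatorname{diag}(y_U)\Gamma_U\bigr).$$
Let $\chi_U$ be the indicator that $\|\Gamma_U\|$ and $\|\Gamma'_U\|$ are
both at most $1/2$. When $\chi_U=1$ and $v\notin U$, define
$$R^U=\bigl(\operatorname{diag}(y_U)+\Gamma_U\bigr)^{-1},\qquad
F_v^U=\sum_{j,l\in U}\Gamma_{vj}R^U_{jl}\Gamma_{lv},\qquad
D_v^U=F_v^U-F_v'^{\,U}.$$
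Both $R^U$ and $R'^{\,U}$ have norm at most $2$. By the Schur complement
formula, the conditional probability of $y_v$ given $y_U$ is
$(1-y_vF_v^U)/2$, and for distinct $j,l\in U$,
\begin{equation}\label{eq:schur}
R^U_{jj}=\frac1{y_j-F_j^{U-j}},\qquad
R^U_{jl}=-R^U_{jj}\sum_{k\in U-j}\Gamma_{jk}R^{U-j}_{kl}.
\end{equation}

For a function $\phi$ of $y_U$ and of the signs inside $U$, write
$$\langle\phi\rangle_U=\E\Bigl[\chi_U\sum_{y_U}P_{\sigma,U}(y_U)\,\phi\Bigr].$$
Let $\E_j$ denote averaging over the signs of the edges at $j$. If
$\phi\ge0$ is defined whenever $\chi_{U-j}=1$ and does not depend on $y_j$,
then
\begin{equation}\label{eq:delete}
\langle\phi\rangle_U\le\langle\E_j\phi\rangle_{U-j}.
\end{equation}
Indeed $\chi_U\le\chi_{U-j}$, and neither $\chi_{U-j}$ nor the marginal
$P_{\sigma,U-j}$ depends on the signs at $j$. Set
$$d_v=\max_{U\not\ni v}\bigl\langle\E_v(D_v^U)^2\bigr\rangle_U .$$

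When $\chi=1$ we have $|F_v'^{\,U}|\le1/2$, so the conditional
probabilities under $P_{\sigma h}$ lie in $[1/4,3/4]$. The relative
entropy between Bernoulli laws with parameters $p$ and $p'$ is at most
$(p-p')^2/(p'(1-p'))$. The chain rule therefore gives
\begin{equation}\label{eq:chain}
\E\bigl[\chi\,\KL(P_\sigma\,\|\,P_{\sigma h})\bigr]\le\tfrac43\sum_vd_v .
\end{equation}

To bound $d_v$, put $\lambda=32\alpha^2$, so that $\Gamma_{jk}^2=\lambda/8$
on edges and $\lambda\Delta\le1/4$. For $j,l\in U$ and $\eps=\pm1$ define
$$e^U(j,l,\eps)=\bigl\langle(R^U_{jl}-\eps R'^{\,U}_{jl})^2\bigr\rangle_U,
\qquad g^U(j,l)=\bigl\langle(D_j^{U-j}R'^{\,U}_{jl})^2\bigr\rangle_U .$$
The rows of $R'^{\,U}$ have length at most $2$, so by~\eqref{eq:delete},
\begin{equation}\label{eq:rowsum}
\sum_{l\in U}g^U(j,l)\le4d_j .
\end{equation}
The first identity in~\eqref{eq:schur} gives
$R^U_{jj}-R'^{\,U}_{jj}=R^U_{jj}D_j^{U-j}R'^{\,U}_{jj}$. Hence
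\begin{equation}\label{eq:diag}
e^U(j,j,1)\le4g^U(j,j)\le16d_j,\qquad e^U(j,j,-1)\le16 .
\end{equation}
For $l\ne j$ the second identity gives
$$R^U_{jl}-\eps R'^{\,U}_{jl}=R^U_{jj}\Bigl(\eps D_j^{U-j}R'^{\,U}_{jl}
-\sum_{k\in U-j}\Gamma_{jk}
\bigl(R^{U-j}_{kl}-\eps h_{jk}R'^{\,U-j}_{kl}\bigr)\Bigr).$$
The square of this is at most $8$ times the sum of the squares of the two
terms in parentheses. Apply~\eqref{eq:delete} to the second square. The
signs at $j$ are independent, so the cross terms vanish, and
\begin{equation}\label{eq:step}
e^U(j,l,\eps)\le8g^U(j,l)
+\lambda\sum_{k\in U-j,\;k\sim j}e^{U-j}(k,l,\eps h_{jk}).
\end{equation}

Iterate~\eqref{eq:step}, using~\eqref{eq:diag} on arrival at $l$. For a
path $\pi$ in $U$, let $\pi^+$ be its last vertex and let $U_\pi$ be $U$
with the other vertices of $\pi$ removed. We obtain
\begin{equation}\label{eq:paths}
e^U(j,l,\eps)\le16\sum_{\substack{\pi:\,j\to l\\ \eps h(\pi)=-1}}\lambda^{|\pi|}
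+8\sum_{\substack{\pi\text{ from }j\\ l\in U_\pi}}
\lambda^{|\pi|}g^{U_\pi}(\pi^+,l).
\end{equation}
The set $U_\pi$ does not depend on $l$. By~\eqref{eq:rowsum}, the sum over
$l$ of the second term is therefore at most
$32\sum_{\pi\text{ from }j}\lambda^{|\pi|}d_{\pi^+}$.

We return to $d_v$. We have
$$D_v^U=\sum_{j,l\in U}\Gamma_{vj}\Gamma_{vl}
\bigl(R^U_{jl}-h_{vj}h_{vl}R'^{\,U}_{jl}\bigr).$$
Under $\E_v$, the products of two distinct signs at $v$ are orthonormal and
have mean zero. With $j$ and $l$ ranging over the neighbors of $v$ in $U$,
it follows that
$$\bigl\langle\E_v(D_v^U)^2\bigr\rangle_U\le\frac{\lambda^2}{64}
\Bigl(\Delta\sum_je^U(j,j,1)+2\sum_{j\ne l}e^U(j,l,h_{vj}h_{vl})\Bigr).$$
Insert~\eqref{eq:diag} and~\eqref{eq:paths}. A path in the first sum
of~\eqref{eq:paths} closes up through $v$ to an odd cycle, and each such
cycle arises at most twice. Thus
$$d_v\le\sum_{\text{odd }C\ni v}\lambda^{|C|}
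+\frac{\lambda^2\Delta}4\sum_{j\sim v}d_j
+\lambda^2\sum_{j\sim v}\;\sum_{\pi\text{ from }j}\lambda^{|\pi|}d_{\pi^+}.$$
Sum over $v$. At most $\Delta^m$ paths of length $m$ end at a given
vertex, so the last two terms contribute at most
$$\Bigl(\frac{\lambda^2\Delta^2}4+\frac{\lambda^2\Delta}{1-\lambda\Delta}\Bigr)
\sum_vd_v\le\frac13\sum_vd_v .$$
Hence $\sum_vd_v\le\frac32\sum_{\text{odd }C}|C|\lambda^{|C|}$, and the
right side of~\eqref{eq:chain} is at most
$\sum_{\text{odd }C}(2\lambda)^{|C|}$. Lemma~\ref{lem:chords}, with
$s^2=2\lambda$, bounds this by $W_h(\sqrt{128}\,\alpha)\le W_h(12\alpha)$.
\end{proof}

\subsection{Competing classes}

\begin{proposition}\label{prop:lower}
Suppose $\alpha\Lambda\le1/40$. If $h_1,\dots,h_M$ lie in distinct
nontrivial cosets of $H_0$, and $W_{h_i}(12\alpha)\le w$ for all $i$, then
$$n_\delta(G,\alpha;H_0)\ge\frac{\log(M/\delta)}{17w}.$$
\end{proposition}

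\begin{proof}
Take an estimator that achieves error probability $\delta$ with $n$
samples, and represent each $h_i$ by a signing. For good $\sigma$, let
$q_i(\sigma)$ be the probability under $P_\sigma$ that the estimator
returns the coset of $\sigma h_i$. Then $\sum_iq_i(\sigma)\le\delta$.

Choose $\sigma$ and $i$ independently and uniformly, and apply Markov's
inequality three times. The probability that $\sigma$ or $\sigma h_i$ is
not good is at most $8\alpha\Lambda\le1/5$. The probability that both are
good and $\KL(P_{\sigma h_i}\|P_\sigma)>5w$ is at most $1/5$. Here we use
Proposition~\ref{prop:kl} for the uniform signing $\sigma h_i$, which is
allowed because $\Lambda\ge\sqrt\Delta$. The probability that $\sigma$ is
good and $q_i(\sigma)>2\delta/M$ is at most $1/2$.

Some pair $(\sigma,i)$ avoids all three events. The estimator then returns
the coset of $\sigma h_i$ with probability at least $9/10$ under
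$P_{\sigma h_i}$, and at most $2\delta/M$ under $P_\sigma$. By the data
processing inequality,
$$5nw\ge\tfrac9{10}\log\frac M{2\delta}-\log2\ge\tfrac3{10}\log\frac M\delta ,$$
where the last step uses $M/\delta\ge10$.
\end{proof}

\section{The sample complexity of a graph}

The two directions now combine.

\begin{theorem}\label{th:main}
For every graph $G$ with a cycle, every $\alpha\le1/(2\sqrt\Delta)$ and
every $\delta\le1/10$,
$$n_\delta(G,\alpha)\le\min\Bigl\{20\,T_\delta(\alpha/13)+5\beta,\;\;
5\,T_\delta\bigl(\alpha/(16\sqrt\Delta)\bigr)\Bigr\}.$$
If $\alpha\Lambda\le1/40$, then also
$$n_\delta(G,\alpha)\ge\tfrac1{34}\,T_\delta(12\alpha).$$
\end{theorem}

\begin{proof}
The upper bounds are Propositions~\ref{prop:upper} and~\ref{prop:sparse}.
For the lower bound, list the nontrivial classes $h_1,h_2,\dots$ in
increasing order of $W_h(12\alpha)$, and put $n=n_\delta(G,\alpha)$.
Proposition~\ref{prop:lower}, applied to the first $M$ of them, gives
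$17nW_{h_M}(12\alpha)\ge\log(M/\delta)$. Therefore
$$\sum_{h\ne1}e^{-34nW_h(12\alpha)}\le\sum_{M\ge1}(\delta/M)^2<\delta,$$
and so $T_\delta(12\alpha)\le34n$.
\end{proof}

\begin{unremark}
For graphs of bounded degree the second upper bound already matches the
lower bound, up to a constant rescaling of $\alpha$. In the first upper
bound, Lemma~\ref{lem:chords} gives
$T_\delta(\alpha/13)\ge\alpha^{-4}\log(1/\delta)\ge\Delta^2\log(1/\delta)$.
So the term $5\beta$ affects only the constant factor if $\Delta$ is of
order $N$, or $\alpha^4\beta\le1$, or $\delta\le e^{-\beta}$. The same is
true if $\ell\ge\log N$, since~\eqref{eq:tail} below gives
$T_\delta(\alpha/13)\ge676^\ell/N$.
\end{unremark}

\begin{unremark}
In~\cite{UBMR} the graph is not given to the estimator, and the aim is to
find all entries of $K$ to within $\eps$, up to conjugation. For
$\eps<\alpha$ this determines $[K]$, so our lower bound applies.
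Conversely, by Hoeffding's inequality,
$O((\alpha\eps)^{-2}\log(N/\delta))$ further samples give every $K_{ii}$
and every $K_{ij}^2=K_{ii}K_{jj}-\det K_{\{i,j\}}$ to within $\alpha\eps/4$,
with probability at least $1-\delta$. This identifies $G$ and gives the
absolute values to within $\eps$. Our upper bounds thus apply to that
problem as well, with this term added and with error probability $2\delta$.
\end{unremark}

We turn to individual signs. The invariants of a class are its signs on
cycles. For any cycle $Z$, chordless or not, put
$$H_Z=\{h:h(Z)=1\},\qquad w_Z(s)=\min_{h(Z)=-1}W_h(s).$$
To learn the coset $[K]H_Z$ is to learn the sign of $K(Z)$.

\begin{theorem}\label{th:one}
If $\alpha\Lambda\le1/40$, then for every cycle $Z$,
$$\frac{\log(1/\delta)}{17\,w_Z(12\alpha)}\le n_\delta(G,\alpha;H_Z)
\le\frac{20\,(\beta+\log(1/\delta))}{w_Z(\alpha/13)} .$$
The upper bound holds without the condition on $\Lambda$.
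\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower} with $M=1$. The upper
bound follows from Proposition~\ref{prop:upper}, because
$T_\delta(s;H_Z)\le(\beta\log2+\log(1/\delta))/w_Z(s)$, and
$w_Z(\alpha/13)\le1$ by Lemma~\ref{lem:chords}.
\end{proof}

\begin{example}
Let $G$ be the complete graph on $N\ge4$ vertices, so that $\ell=3$.
Let $m(h)$ be the least number of negative edges in a signing of class $h$.
For any vertex $v$ we can make all the edges at $v$ positive, and the
negative edges then correspond to the odd triangles through $v$. Hence
$W_h(s)\ge m(h)Ns^6/3$. At most $N^{2m}$ classes have $m(h)=m$, so
$T_\delta(s)\le3\log(2N^2/\delta)/(Ns^6)$. The $\binom N2$ classes with
$m(h)=1$ have weight $(N-2)s^6$ and give a lower bound of the same order.
By Theorem~\ref{th:main} and~\eqref{eq:bvh}, for $\alpha\le c/\sqrt N$,
$$n_\delta(G,\alpha)=\Theta\Bigl(\frac{\log(N/\delta)}{N\alpha^6}\Bigr).$$
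This improves the bound of~\cite{UBMR} for the signs by a factor of $N$.
\end{example}

\section{Cycle sparsity}

We first record the sense in which $\ell$ is the right parameter.

\begin{proposition}\label{prop:yes}
If $G$ and $\delta$ are fixed, then
$n_\delta(G,\alpha)=\Theta(\alpha^{-2\ell})$ as $\alpha\to0$. For any
graph, if $\alpha\Lambda\le1/40$, then
$$n_\delta(G,\alpha)\ge\frac{\log(1/\delta)}{34N}\,
\bigl(12\alpha\sqrt\Delta\bigr)^{-2\ell}.$$
\end{proposition}

\begin{proof}
By~\eqref{eq:ell}, every nontrivial class has an odd chordless cycle of
length at most $\ell$, and some nontrivial class has no shorter one. There
are at most $N\Delta^k$ cycles of length $k$. So for $\Delta s^2\le1/2$,
\begin{equation}\label{eq:tail}
s^{2\ell}\le\min_{h\ne1}W_h(s)\le2N(\Delta s^2)^\ell .
\end{equation}
The left inequality gives $T_\delta(s)\le(\beta+\log(1/\delta))s^{-2\ell}$,
and Proposition~\ref{prop:upper} gives the upper bound. The right
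inequality and Proposition~\ref{prop:lower} give both lower bounds.
\end{proof}

In particular, the bound of~\cite{UBMR} is optimal, up to rescaling
$\alpha$, for every graph of bounded degree with $\ell\ge\log N$. When the
degree is large it can be far from optimal.

For $\ell\ge5$ and $q\ge1$, the \emph{ring} $G_{\ell,q}$ consists of $\ell$
layers of $q$ vertices, arranged in a circle. Two vertices are adjacent
when they lie in consecutive layers. Thus $\Delta=2q$ and
$\beta\le\ell q^2$.

\begin{lemma}\label{lem:ring}
The ring $G_{\ell,q}$ has cycle sparsity $\ell$, and
$$\frac{\log(1/\delta)}{(qs^2)^\ell}\le T_\delta(s)\le
\max\Bigl\{\frac{\log(2/\delta)}{(qs^2)^\ell},\;
\frac{\ell q^2+\log(2/\delta)}{s^8}\Bigr\}.$$
\end{lemma}

\begin{proof}
Vertices in the same layer have the same neighbors, so a chordless cycle
containing two of them has length four. The other chordless cycles are the
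$q^\ell$ transversals, which meet each layer once. All $4$-cycles are
chordless, and two transversals that differ in one vertex differ by a
$4$-cycle. A class with no odd $4$-cycle therefore has the same sign on
all transversals.

It follows that at most one nontrivial class has no odd $4$-cycle. There
is one, given by making all the edges between the first two layers
negative, and its weight is $(qs^2)^\ell$. Each of the fewer than
$2^\beta$ other nontrivial classes has weight at least $s^8$. The claims
follow from~\eqref{eq:ell} and the definition of $T_\delta$.
\end{proof}

\begin{theorem}\label{th:no}
Cycle sparsity does not determine the sample complexity. More precisely,
fix $\delta\le1/10$.
\begin{enumerate}[(i)]
\item For every integer $\ell\ge6$ and real $\kappa\in[12,2\ell]$ there are
graphs $G_\alpha$, all of cycle sparsity $\ell$, such that
$n_\delta(G_\alpha,\alpha)=\Theta(\alpha^{-\kappa})$ as $\alpha\to0$.
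\item For infinitely many $N$ there are a number $\alpha$ and connected
graphs $G,G'$ on $N$ vertices, with the same cycle sparsity and maximum
degree and differing in one edge, such that $\KK(G,\alpha)$ is nonempty and
$$n_\delta(G,\alpha)\le N^{O(1)},\qquad
n_\delta(G',\alpha)\ge N^{(1-o(1))\log N}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
For~(i), put $\theta=2-\kappa/\ell\in[0,2)$, and take
$G_\alpha=G_{\ell,q}$ with $q=\lceil\alpha^{-\theta}\rceil$. Then
$\alpha\Lambda\to0$ by~\eqref{eq:bvh}. We have
$(q\alpha^2)^{-\ell}=\Theta(\alpha^{-\kappa})$ and
$q^2\alpha^{-8}=O(\alpha^{-12})$. Now apply Theorem~\ref{th:main} and
Lemma~\ref{lem:ring}.

For~(ii), let $q\to\infty$, and put $\ell=\lceil\log q\rceil$ and
$\alpha=c/\sqrt q$. Form $G$ by joining a path on $\ell$ new vertices to
$G_{\ell,q}$ by a single edge. Form $G'$ by closing this path to a cycle.
Both graphs have $N=\ell(q+1)$ vertices, maximum degree $2q+1$ and cycle
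sparsity $\ell$. By~\eqref{eq:bvh}, both satisfy $\alpha\Lambda\le1/40$
if $c$ is a small enough absolute constant. In particular, both have good
signings.

The cycles of $G$ are those of the ring. Since
$(169/c^2)^\ell=q^{O(1)}$, Theorem~\ref{th:main} and Lemma~\ref{lem:ring}
give $n_\delta(G,\alpha)\le N^{O(1)}$. In $G'$, the signing whose only
negative edge is the new one has exactly one odd cycle, of length $\ell$.
Proposition~\ref{prop:lower} gives
$$n_\delta(G',\alpha)\ge\tfrac1{17}(12\alpha)^{-2\ell}
=N^{(1-o(1))\log N}. \qedhere$$
\end{proof}

\begin{thebibliography}{UBMR17}

\bibitem[AM93]{AM}
M.~Aizenman and S.~Molchanov.
Localization at large disorder and at extreme energies: an elementary
derivation. \emph{Comm. Math. Phys.}, 157:245--278, 1993.

\bibitem[ACG$^+$26]{ACGGRS}
A.~Aravind, A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj and C.~Saha.
Learning read-once determinants and the principal minor assignment problem.
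arXiv:2603.04255, 2026.

\bibitem[BvH16]{BvH}
A.~S. Bandeira and R.~van Handel.
Sharp nonasymptotic bounds on the norm of random matrices with independent
entries. \emph{Ann. Probab.}, 44:2479--2506, 2016.

\bibitem[Bar26]{Baraud}
Y.~Baraud.
Robust Bayes-like estimation of the distribution of a determinantal process.
arXiv:2611.09426, 2026.

\bibitem[Bir83]{Birge}
L.~Birg\'e.
Approximation dans les espaces m\'etriques et th\'eorie de l'estimation.
\emph{Z. Wahrsch. Verw. Gebiete}, 65:181--237, 1983.

\bibitem[BMRU17]{BMRU}
V.-E. Brunel, A.~Moitra, P.~Rigollet and J.~Urschel.
Rates of estimation for determinantal point processes.
In \emph{Conference on Learning Theory}, 2017.

\bibitem[BU24]{BU}
V.-E. Brunel and J.~Urschel.
Recovering a magnitude-symmetric matrix from its principal minors.
\emph{Linear Algebra Appl.}, 703, 2024.

\bibitem[CSG16]{CSG}
Y.~Chen, C.~Suh and A.~J. Goldsmith.
Information recovery from pairwise measurements.
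\emph{IEEE Trans. Inform. Theory}, 62:5881--5905, 2016.

\bibitem[ES80]{ES}
G.~M. Engel and H.~Schneider.
Matrices diagonally similar to a symmetric matrix.
\emph{Linear Algebra Appl.}, 29:131--138, 1980.

\bibitem[Fee48]{Feenberg}
E.~Feenberg.
A note on perturbation theory. \emph{Phys. Rev.}, 74:206--208, 1948.

\bibitem[Goo75]{Good}
I.~J. Good.
A new formula for cumulants.
\emph{Math. Proc. Cambridge Philos. Soc.}, 78:333--337, 1975.

\bibitem[KT12]{KT}
A.~Kulesza and B.~Taskar.
Determinantal point processes for machine learning.
\emph{Found. Trends Mach. Learn.}, 5:123--286, 2012.

\bibitem[LM20]{LM}
G.~Lugosi and S.~Mendelson.
Risk minimization by median-of-means tournaments.
\emph{J. Eur. Math. Soc.}, 22:925--965, 2020.

\bibitem[Lyo03]{Lyons}
R.~Lyons.
Determinantal probability measures.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 98:167--212, 2003.

\bibitem[RKT15]{RKT}
J.~Rising, A.~Kulesza and B.~Taskar.
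An efficient algorithm for the symmetric principal minor assignment problem.
\emph{Linear Algebra Appl.}, 473:126--144, 2015.

\bibitem[Tho60]{Thouless}
D.~J. Thouless.
Stability conditions and nuclear rotations in the Hartree--Fock theory.
\emph{Nuclear Phys.}, 21:225--232, 1960.

\bibitem[UBMR17]{UBMR}
J.~Urschel, V.-E. Brunel, A.~Moitra and P.~Rigollet.
Learning determinantal point processes with moments and cycles.
In \emph{Proceedings of the 34th International Conference on Machine
Learning}, pages 3511--3520, 2017. arXiv:1703.00539.

\end{thebibliography}

\end{document}
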